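# A short proof of sharp two-sided bounds for the Dunkl heat kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Dziubański–Hejna upper and lower bounds for the Dunkl heat kernel, for every root system and every positive multiplicity. The proof compares the Dunkl kernel along rays with an explicit barrier. It uses no earlier kernel estimate and no integral representation. It also gives a stronger result: matching upper and lower bounds, with the exact Gaussian constant $1/4$. The Graczyk–Sawyer conjecture on Dunkl-type Bessel functions follows for all positive multiplicities.

## 1. Introduction

### Setting

Let $R\subset\mathbb R^N$ be a reduced root system, not necessarily crystallographic, with $\|\alpha\|^2=2$ for all $\alpha\in R$. The reflections $\sigma_\alpha z=z-\langle\alpha,z\rangle\alpha$ generate a finite group $G$. Let $k:R\to(0,\infty)$ be $G$-invariant, let $R_+$ be a positive subsystem, and put
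$$
\gamma=\sum_{\alpha\in R_+}k(\alpha),\qquad \kappa=\min_{\alpha\in R}k(\alpha),\qquad dw(z)=\prod_{\alpha\in R}|\langle\alpha,z\rangle|^{k(\alpha)}\,dz .
$$
The constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $N$, $R$ and $k$.

From Dunkl theory we use only the basic description of the two kernels (see [R1]). The Dunkl kernel $E(x,z)$ is analytic and symmetric, $E(x,0)=1$, and $f=E(x,\cdot)$ satisfies
$$
\partial_\xi f(z)+\sum_{\alpha\in R_+}k(\alpha)\langle\alpha,\xi\rangle\frac{f(z)-f(\sigma_\alpha z)}{\langle\alpha,z\rangle}=\langle\xi,x\rangle f(z)\qquad(\xi\in\mathbb R^N).\tag{1}
$$
The heat kernel is
$$
h_t(x,y)=c_k^{-1}(2t)^{-N/2-\gamma}\,e^{-(\|x\|^2+\|y\|^2)/4t}\,E\Big(\frac{x}{\sqrt{2t}},\frac{y}{\sqrt{2t}}\Big),\tag{2}
$$
where $c_k=\int e^{-\|z\|^2/2}\,dw(z)$. We also use the fact that a closed Weyl chamber meets every $G$-orbit in exactly one point [H, §1.12].

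Let $d(x,y)=\min_{g\in G}\|x-gy\|$. A sequence $(\alpha_1,\dots,\alpha_m)$ in $R_+$, with $m\ge0$, defines a *path*
$$
y_0=y,\qquad y_j=\sigma_{\alpha_j}y_{j-1}\quad(1\le j\le m).
$$
The sequence and its path are *admissible* if $\|x-y_m\|=d(x,y)$. Let $\mathcal A(x,y)$ be the set of admissible sequences, and put
$$
\Lambda(x,y,t)=\sum_{\substack{(\alpha_1,\dots,\alpha_m)\in\mathcal A(x,y)\\ m\le 2|G|}}\ \prod_{j=0}^{m-1}\Big(1+\frac{\|x-y_j\|}{\sqrt t}\Big)^{-2}.
$$
Empty products equal $1$. Since $\sigma_{-\alpha}=\sigma_\alpha$, neither (1) nor $\Lambda$ depends on the choice of $R_+$.

**Theorem A** (Dziubański–Hejna [DH, Theorem 1.1]). *Let $0<c_u<1/4<c_l$. There are $C_l,C_u>0$ such that, for all $x,y\in\mathbb R^N$ and $t>0$,*
$$
C_l\,\frac{e^{-c_l\,d(x,y)^2/t}}{w(B(x,\sqrt t))}\,\Lambda(x,y,t)\ \le\ h_t(x,y)\ \le\ C_u\,\frac{e^{-c_u\,d(x,y)^2/t}}{w(B(x,\sqrt t))}\,\Lambda(x,y,t).
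$$

### Previous work

The only proof of Theorem A for general root systems that I know of is the original one. It rests on three substantial results:

- Rösler's positive integral formula for $h_t$ [R2];
- the Gaussian bounds of Anker, Dziubański and Hejna [ADH];
- a lower bound of Jiu and Li [JL].

From these it derives recursive inequalities for $h_t$, which it iterates by separate inductions for the lower and the upper bound.

Matching upper and lower bounds for $E$ were known in rank one and for products of rank one systems [ABDH], for $A_2$ [GS2], and for dihedral groups [AT]. For the $G$-average of $E$, Graczyk and Sawyer conjectured a matching bound for all root systems and proved it in type $A$; see [GS1, Conjecture 1.1]. For general $R$, Rösler and de Jeu [RJ] obtained asymptotics inside the chambers, and Langen [L] obtained upper bounds that are uniform in one variable when the other is fixed and regular.

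### What is new

We prove Theorem A directly from (1) and (2), without any of the results just listed. It turns out to be easier to prove the following sharper statement, which to my knowledge is new for general $R$.

Given $x$, choose a closed Weyl chamber $\mathcal C$ containing $x$, and let $R_+$ be the set of roots that are nonnegative on $\mathcal C$. Let $y^+$ denote the point of $Gy$ in $\mathcal C$, and put
$$
\Pi(x,y)=\max_{\mathcal A(x,y)}\ \prod_{j=0}^{m-1}\frac1{1+\langle x,\,y^+-y_j\rangle}.
$$

**Theorem B.** *For all $x,y\in\mathbb R^N$,*
$$
E(x,y)\asymp\frac{e^{\langle x,y^+\rangle}\,\Pi(x,y)}{\prod_{\alpha\in R_+}\big(1+\langle\alpha,x\rangle\langle\alpha,y^+\rangle\big)^{k(\alpha)}}.\tag{3}
$$
*Equivalently, by (2), for all $x,y\in\mathbb R^N$ and $t>0$,*
$$
h_t(x,y)\asymp\frac{t^{-N/2}\,e^{-d(x,y)^2/4t}\ \Pi(x/\sqrt t,\,y/\sqrt t)}{\prod_{\alpha\in R_+}\big(t+\langle\alpha,x\rangle\langle\alpha,y^+\rangle\big)^{k(\alpha)}}.\tag{4}
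$$

We have $\Pi(x,y)\le1=\Pi(x,y^+)$. Averaging (3) over an orbit therefore proves the Graczyk–Sawyer conjecture for every $R$ and every $k>0$:
$$
\frac1{|G|}\sum_{g\in G}E(x,gy)\asymp\frac{e^{\langle x,y\rangle}}{\prod_{\alpha\in R_+}\big(1+\langle\alpha,x\rangle\langle\alpha,y\rangle\big)^{k(\alpha)}}\qquad(x,y\in\mathcal C).
$$

**Credit for the method.** Products along paths come from [DH]. Equation (1) is treated as a system of ordinary differential equations in [RJ]. The normalization in Step 1 below is that of Anker and Trojan [AT, §2], as is the plan of following the maximum and minimum over an orbit, with one small and one large parameter. They ask for rational barriers that are exact super- and subsolutions. They construct these for dihedral groups and leave the general case open.

There are two new ingredients. First, we allow the barrier an error that is integrable along rays, so that a simple truncated path product works for every $G$. Second, we control this error by a symmetrization inequality, Lemma 2.

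## 2. Two lemmas on reflections

Fix $x$, $\mathcal C$ and $R_+$ as above. No constant will depend on them. For $z\in\mathbb R^N$ put
$$
a(z)=\langle x,z^+-z\rangle,\qquad b_\alpha(z)=\langle\alpha,x\rangle\langle\alpha,z\rangle,\qquad \theta(z)=\sum_{\alpha\in R_+}\frac{k(\alpha)}{1+|b_\alpha(z)|}.
$$
Then $0<\theta\le\gamma$, $a(sz)=s\,a(z)$ for $s\ge0$, and
$$
a(\sigma_\alpha z)=a(z)+b_\alpha(z).\tag{5}
$$

**Lemma 1.** *There is a path from $z$ to $z^+$ along which $a$ does not increase. In particular, $a(z)\ge0$.*

*Proof.* Fix $x_0$ in the interior of $\mathcal C$. If $z\notin\mathcal C$, then $\langle\alpha,z\rangle<0$ for some $\alpha\in R_+$. Replacing $z$ by $\sigma_\alpha z$ does not increase $a$, by (5), and it strictly increases $\langle x_0,z\rangle$. The orbit is finite, so repeating this step leads to $z^+$. ∎

Since $\|x-z\|^2=\|x-z^+\|^2+2a(z)$, Lemma 1 gives
$$
d(x,z)=\|x-z^+\|,\qquad \|x-z\|^2=d(x,z)^2+2a(z).\tag{6}
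$$
So a path is admissible exactly when it ends at a zero of $a$.

All path products in this paper have factors in $(0,1]$, so erasing a loop from a path does not decrease them. Their maxima over admissible paths are therefore attained on paths of length $m<|G|$.

**Lemma 2.** $\ |\theta(z)-\theta(z^+)|\le2\gamma\,a(z)$.

*Proof.* Let $F(p,q)=1/(1+pq)$ for $p,q\ge0$. Then
$$
|\partial_p\partial_qF|=\frac{|pq-1|}{(1+pq)^3}\le1 .
$$
Fix $\beta\in R$. For $\alpha\in R$ write $\alpha'=\sigma_\beta\alpha$, $p_\alpha=|\langle\alpha,x\rangle|$ and $q_\alpha=|\langle\alpha,z\rangle|$. The map $\alpha\mapsto\alpha'$ is an involution of $R$ that preserves $k$, so
$$
\theta(z)-\theta(\sigma_\beta z)=\frac14\sum_{\alpha\in R}k(\alpha)\Big[F(p_\alpha,q_\alpha)+F(p_{\alpha'},q_{\alpha'})-F(p_\alpha,q_{\alpha'})-F(p_{\alpha'},q_\alpha)\Big].
$$
Up to sign, the bracket is the integral of $\partial_p\partial_qF$ over a rectangle. Since $\alpha-\alpha'=\langle\alpha,\beta\rangle\beta$, the area of this rectangle is
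$$
|p_\alpha-p_{\alpha'}|\,|q_\alpha-q_{\alpha'}|\le\langle\alpha,\beta\rangle^2\,|b_\beta(z)|\le4|b_\beta(z)| .
$$
By (5), it follows that $|\theta(z)-\theta(\sigma_\beta z)|\le2\gamma\,|a(z)-a(\sigma_\beta z)|$. Sum this inequality along the path of Lemma 1. The right sides telescope to $2\gamma\,a(z)$. ∎

## 3. Proof of Theorem B

Write
$$
Df(z)=\frac{d}{ds}f(sz)\Big|_{s=1},\qquad Kf(z)=\sum_{\alpha\in R_+}k(\alpha)f(\sigma_\alpha z),\qquad \theta^+(z)=\theta(z^+).
$$

### Step 1. The equation along rays

Let $f=E(x,\cdot)$. Taking $\xi=z$ in (1) gives
$$
Df=Kf+(\langle x,z\rangle-\gamma)f,
$$
first for $z$ off the walls and then everywhere by continuity. Define
$$
v(z)=E(x,z)\,e^{-\langle x,z^+\rangle}\prod_{\alpha\in R_+}\big(1+b_\alpha(z^+)\big)^{k(\alpha)}.
$$
The factor multiplying $E$ is $G$-invariant and smooth along rays. Applying $D$ to its logarithm gives $-\langle x,z^+\rangle+\gamma-\theta^+(z)$. Hence
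$$
Dv=Kv-(a+\theta^+)\,v,\qquad v(0)=1.\tag{7}
$$
We must show that $v\asymp\Pi(x,\cdot)$.

### Step 2. The barrier

We take $L=\kappa/2$ for the lower bound and $L=\gamma+|G|$ for the upper bound. Define
$$
P(z)=\max_{\mathcal A(x,z)}\ \prod_{j=0}^{m-1}\frac{L}{\max\{L,\,a(z_j)\}}\ \in(0,1].
$$
Each factor is $\asymp(1+a(z_j))^{-1}$, and only lengths $m<|G|$ matter. Thus $P\asymp\Pi(x,\cdot)$. Moreover,
$$
P(z)=1\quad\text{if }a(z)\le L,\qquad\quad P(z)=\frac{L}{a(z)}\max_{\alpha\in R_+}P(\sigma_\alpha z)\quad\text{if }a(z)>L.\tag{8}
$$
The first identity follows from Lemma 1. The second follows by splitting off the first step of a path.

By the homogeneity of $a$, the function $s\mapsto P(sz)$ is continuous and equals $1$ near $s=0$. It consists of finitely many pieces of the form $cs^{-i}$ with $0\le i<|G|$. So, wherever $DP$ exists,
$$
0\le-DP\le|G|\,P.\tag{9}
$$

Errors will be measured by the $G$-invariant function
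$$
\varepsilon(z)=\sum_{g\in G}\frac{a(gz)}{(1+a(gz))^2},\qquad\text{which satisfies}\qquad\int_0^\infty\varepsilon(sz)\,\frac{ds}{s}\le|G|.\tag{10}
$$
Indeed, each term contributes $1$ or $0$ to the integral. The term $g=\mathrm{id}$ shows that
$$
a=O(\varepsilon)\ \text{ where }a\le L,\qquad\quad 1/a=O(\varepsilon)\ \text{ where }a>L.\tag{11}
$$
By (8), $P=1$ in the first region and $0<P\le L/a$ in the second. Therefore, everywhere,
$$
P=\frac1{1+a}+O(\varepsilon).\tag{12}
$$

### Step 3. The barrier is an approximate sub- or supersolution

Where $DP$ exists, the relative defect of $P$ in equation (7) is
$$
Q=\frac{KP-DP}{P}-a-\theta^+ .
$$

**Lemma 3.** *If $L=\kappa/2$, then $Q\ge-C\varepsilon$. If $L=\gamma+|G|$, then $Q\le C\varepsilon$.*

*Proof.* Suppose first that $a(z)\le L$. Then $P(sz)=1$ for $s\le1$, so $DP(z)=0$. Also $a(z)=O(\varepsilon(z))$ by (11). By (5), the nonnegative number $a(\sigma_\alpha z)$ differs from $|b_\alpha(z)|$ by at most $a(z)$. Using (12), then this observation, then Lemma 2, we get
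$$
KP(z)=\sum_{\alpha\in R_+}\frac{k(\alpha)}{1+a(\sigma_\alpha z)}+O(\varepsilon(z))=\theta(z)+O(\varepsilon(z))=\theta^+(z)+O(\varepsilon(z)).
$$
Thus $Q(z)=O(\varepsilon(z))$ for both values of $L$.

Now suppose that $a=a(z)>L$. By (8), $\kappa a/L\le KP/P\le\gamma a/L$ at $z$. With (9), this gives
$$
\frac{\kappa a}{L}-a-\gamma\ \le\ Q(z)\ \le\ \frac{\gamma a}{L}+|G|-a .
$$
If $L=\kappa/2$, the left side is $a-\gamma\ge-\gamma^2/a\ge-C\varepsilon(z)$, by (11). If $L=\gamma+|G|$, the right side is $|G|(1-a/L)<0$. ∎

### Step 4. Comparison

Fix $y$. First take $L=\kappa/2$, and let
$$
\mu(s)=\min_{g\in G}\frac{v(s\,gy)}{P(s\,gy)},\qquad 0\le s\le1 .
$$
The $|G|$ quotients and their minimum $\mu$ are Lipschitz in $s$, and $\mu(0)=1$. For almost every $s$ they are all differentiable. At such an $s$, any quotient attaining the minimum has derivative $\mu'(s)$, because its difference with $\mu$ has a minimum there.

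Let $z=s\,gy$ attain the minimum. Then $v\ge\mu(s)P$ on the orbit of $z$, with equality at $z$. Hence $Kv(z)\ge\mu(s)\,KP(z)$, and (7) gives
$$
s\mu'(s)=\Big(\frac{Kv-(a+\theta^+)v}{P}-\frac{v\,DP}{P^2}\Big)(z)\ \ge\ \mu(s)\,Q(z).
$$
As long as $\mu$ stays positive, Lemma 3 yields $(\log\mu)'(s)\ge-C\varepsilon(sy)/s$ almost everywhere, and so $\mu(s)\ge e^{-C|G|}$ by (10). By continuity, $\mu$ never vanishes on $[0,1]$. Taking $s=1$, we obtain
$$
v(y)\ge e^{-C|G|}\,P(y).
$$
In particular, $v>0$ everywhere.

Now take $L=\gamma+|G|$, and let $M(s)>0$ be the maximum of the corresponding quotients. The same computation, at a point $z$ attaining the maximum, gives
$$
sM'(s)\le M(s)\,Q(z)\le C\varepsilon(sy)\,M(s)
$$
almost everywhere. Since $M(0)=1$, (10) yields
$$
v(y)\le e^{C|G|}\,P(y).
$$

For both values of $L$ we have $P\asymp\Pi(x,\cdot)$, so (3) is proved. To obtain (4), insert (3) into (2) and use $\|x-y^+\|=d(x,y)$. ∎

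## 4. Proof of Theorem A

Under $(x,y,t)\mapsto(\lambda x,\lambda y,\lambda^2t)$, the quantities $h_t(x,y)\,w(B(x,\sqrt t))$, $d(x,y)^2/t$ and $\Lambda(x,y,t)$ are unchanged. So we may take $t=1$. Write $d=d(x,y)$ and $T=4(1+d)^2$. We compare (4) with Theorem A factor by factor.

**The path factor.** The sum $\Lambda(x,y,1)$ has a bounded number of terms. It is therefore comparable to its largest term, which is attained on a path of length $m<|G|$. By (6), for $z\in Gy$,
$$
1+a(z)\le(1+\|x-z\|)^2\le2\big(1+d^2+2a(z)\big)\le T\,(1+a(z)).
$$
Hence
$$
T^{-|G|}\,\Pi(x,y)\le\Lambda(x,y,1)\le C\,\Pi(x,y).\tag{13}
$$

**The volume factor.** We have the standard estimate
$$
w(B(x,1))\asymp\prod_{\alpha\in R_+}(1+\langle\alpha,x\rangle)^{2k(\alpha)}.\tag{14}
$$
Indeed, $1+|\langle\alpha,z\rangle|\asymp1+\langle\alpha,x\rangle$ on $B(x,1)$, which gives the upper bound. For a small fixed $\eta>0$, the slabs $|\langle\alpha,z\rangle|<\eta$ cover at most half of the Lebesgue measure of any unit ball. Outside them $|\langle\alpha,z\rangle|\asymp1+|\langle\alpha,z\rangle|$, which gives the lower bound.

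For $\alpha\in R_+$, the numbers $p=\langle\alpha,x\rangle$ and $q=\langle\alpha,y^+\rangle$ are nonnegative, and $|p-q|\le\sqrt2\,d$ by (6). Thus $pq\le p^2+2pd$ and $p^2\le2pq+2d^2$, and so
$$
T^{-1}(1+p)^2\le1+pq\le T\,(1+p)^2.\tag{15}
$$

**Conclusion.** Inserting (13)–(15) into (4) gives
$$
C^{-1}\,T^{-\gamma}\,e^{-d^2/4}\ \le\ \frac{h_1(x,y)\,w(B(x,1))}{\Lambda(x,y,1)}\ \le\ C\,T^{\gamma+|G|}\,e^{-d^2/4}.
$$
Since $T$ is a polynomial in $d$ and $c_u<1/4<c_l$, there are $C_l,C_u>0$ such that the left side is at least $C_le^{-c_ld^2}$ and the right side is at most $C_ue^{-c_ud^2}$ for all $d\ge0$. This is Theorem A. ∎

## References

[ABDH] J.-Ph. Anker, N. Ben Salem, J. Dziubański, N. Hamda, *The Hardy space $H^1$ in the rational Dunkl setting*, Constr. Approx. 42 (2015), 93–128.

[ADH] J.-Ph. Anker, J. Dziubański, A. Hejna, *Harmonic functions, conjugate harmonic functions and the Hardy space $H^1$ in the rational Dunkl setting*, J. Fourier Anal. Appl. 25 (2019); arXiv:1802.06607.

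[AT] J.-Ph. Anker, B. Trojan, *Optimal bounds for the Dunkl kernel in the dihedral case*, arXiv:2310.14830.

[DH] J. Dziubański, A. Hejna, *Upper and lower bounds for Dunkl heat kernel*, arXiv:2111.03513.

[GS1] P. Graczyk, P. Sawyer, *Sharp estimates for $W$-invariant Dunkl and heat kernels in the $A_n$ case*, arXiv:2111.13529.

[GS2] P. Graczyk, P. Sawyer, *A formula and sharp estimates for the Dunkl kernel for the root system $A_2$*, J. Lie Theory 34 (2024), 577–594.

[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[JL] J. Jiu, Z. Li, *On the representing measures of Dunkl's intertwining operator*, J. Approx. Theory 269 (2021).

[L] L. Langen, *Uniform bounds on the Dunkl kernel*, arXiv:2607.02176.

[R1] M. Rösler, *Dunkl operators: theory and applications*, in Lecture Notes in Math. 1817, Springer, 2003; arXiv:math/0210366.

[R2] M. Rösler, *A positive radial product formula for the Dunkl kernel*, Trans. Amer. Math. Soc. 355 (2003), 2413–2438.

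[RJ] M. Rösler, M. de Jeu, *Asymptotic analysis for the Dunkl kernel*, J. Approx. Theory 119 (2002), 110–126.
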